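\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}

\title{Dense $K_6$-free graphs below the Ramsey threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey--Tur\'an number $RT(n,s,m)$ is the largest size of a $K_s$-free graph of order $n$ whose independence number is at most $m$. Answering a question of Erd\H{o}s and S\'os, Balogh, Hu and Simonovits proved that $RT(n,5,m)=o(n^2)$ whenever $m=o(\sqrt{n\log n})$. Whether the same holds for $K_6$ has remained open. We show that it does not: there are $K_6$-free graphs with $(\frac18-o(1))n^2$ edges and independence number $o(\sqrt n)$. Together with a theorem of Sudakov, our construction shows that for fixed $0<c<\frac18$, the least independence number of a $K_6$-free graph with at least $cn^2$ edges is $\sqrt n\exp(-(\log n)^{1/2+o(1)})$. More generally, for $s\ge4$, the Ramsey--Tur\'an density of $K_s$ drops at this scale if and only if $3$ divides $s$. For all other $s$ we determine $RT(n,s,m)$ asymptotically in the range $n^{0.49}\le m=o(\sqrt{n\log n})$.
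\end{abstract}

\section{Introduction}

The densest graphs without a given clique have independent sets of linear size, while the best Ramsey graphs for a fixed clique are sparse. Ramsey--Tur\'an theory, which goes back to Erd\H{o}s and S\'os \cite{es}, asks how one kind of behavior turns into the other. Let $RT(n,s,m)$ be the maximum of $e(G)$ over all $K_s$-free graphs $G$ with $n$ vertices and $\alpha(G)\le m$. The basic problem is to describe the density $RT(n,s,m)/n^2$ as $m$ decreases, and in particular to find where it vanishes.

Much is known when $m=\delta n$ for a small constant $\delta$. The limiting densities as $\delta\to0$ were found in \cite{es} for odd $s$ and in \cite{sz72,be,ehss} for even $s$. The decisive case is $K_4$, where the geometric construction of Bollob\'as and Erd\H{o}s \cite{be} attains Szemer\'edi's upper bound $\frac18$. L\"uders and Reiher \cite{lr} found the exact dependence on small $\delta$. For two colors, this dependence was studied by Kim, Kim and Liu \cite{kkl} and by Hu and Lin \cite{hl}. The density of $K_4$ vanishes soon after $m$ becomes sublinear. Throughout the paper we write
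\[
L(n)=\sqrt{\frac{\log n}{\log\log n}},
\]
and $\omega(n)$ denotes an arbitrary function tending to infinity. Sudakov \cite{sud} showed that the density of $K_4$ is zero at $m=ne^{-\omega(n)\sqrt{\log n}}$, whereas Fox, Loh and Zhao \cite{flz} showed that it is still at least $\frac18$ at $m=ne^{-o(L(n))}$.

The next critical scale is $\sqrt{n\log n}$, the order of the least independence number of a triangle-free graph on $n$ vertices \cite{aks,kim}. The join of two such Ramsey graphs is $K_5$-free and has density $\frac14$. Erd\H{o}s and S\'os \cite{es} asked whether the density of $K_5$ vanishes once $m$ is a small multiple of $\sqrt n$. Balogh, Hu and Simonovits \cite{bhs} proved that it vanishes for every $m=o(\sqrt{n\log n})$. For $K_6$ in this range, the work of Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi \cite{ehsss} gives the upper bound $\frac16$, and Sudakov \cite{sud} proved that
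\begin{equation}\label{eq-sud}
RT\big(n,6,\sqrt n\,e^{-\omega(n)\sqrt{\log n}}\big)=o(n^2).
\end{equation}
This leaves the following problem, which is recorded in \cite[Section 1.2]{kkl}.

\begin{problem}\label{prob}
Is $RT(n,6,m)=o(n^2)$ whenever $m=o(\sqrt{n\log n})$?
\end{problem}

Balogh, Chen, McCourt and Murley \cite{bcmm} conjectured that the answer is negative, and even that the bound $\frac16$ is attained. However, no construction of positive density was known. Our main result settles Problem \ref{prob}.

\begin{theorem}\label{main}
For every $0<\eps<1$ and all sufficiently large $n$, there is a $K_6$-free graph $G$ on $n$ vertices with
\[
e(G)\ge\Big(\frac18-\eps\Big)n^2\qquad\text{and}\qquad \alpha(G)\le\sqrt n\,e^{-\eps L(n)/100}.
\]
\end{theorem}

In particular, the density of $K_6$ is at least $\frac18$ at $m=\sqrt n/(\log n)^C$ for every constant $C$. By \eqref{eq-sud} and Theorem \ref{main}, for fixed $0<c<\frac18$, the least independence number of an $n$-vertex $K_6$-free graph with at least $cn^2$ edges is
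\[
\sqrt n\,\exp\big(-(\log n)^{1/2+o(1)}\big).
\]
Thus the point where the density of $K_6$ vanishes is located as precisely as \cite{sud,flz} locate it for $K_4$.

Our second result treats all cliques at this scale.

\begin{theorem}\label{all}
Let $s\ge4$ be fixed, and let $m=m(n)$ satisfy $n^{0.49}\le m=o(\sqrt{n\log n})$.
\begin{enumerate}
\item[(i)] If $s=3t+1$ or $s=3t+2$, then $RT(n,s,m)=\frac12\big(1-\frac1t\big)n^2+o(n^2)$.
\item[(ii)] If $s=3t$ and $m\ge\sqrt n\,e^{-o(L(n))}$, then
\[
\frac12\Big(1-\frac3{3t-2}\Big)-o(1)\le\frac{RT(n,s,m)}{n^2}\le\frac12\Big(1-\frac2{2t-1}\Big)+o(1).
\]
\item[(iii)] If $s=3t$ and $m\le\sqrt n\,e^{-\omega(n)\sqrt{\log n}}$, then $RT(n,s,m)=\frac12\big(1-\frac1{t-1}\big)n^2+o(n^2)$.
\end{enumerate}
\end{theorem}

The lower bound in (ii) exceeds the density in (iii). Hence $K_s$ has a phase transition in this range exactly when $3\mid s$, and the transition takes place at $\sqrt n\exp(-(\log n)^{1/2+o(1)})$.

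Several cases of the upper bounds were known. Part (i) was proved for $s=5,7,10,13$, among other results, in \cite{bhs}, and for $s=8$ in \cite{kkl}. The upper bound in (ii) is due to \cite{ehsss} for $s=6$ and to \cite{bcmm} for $s=9$. Part (iii) follows from \cite{bhs} if $\sqrt{\log n}$ is replaced by $(\log n)^{1-1/t}$; see also the list of results for $s\le13$ in \cite{bcmm}. Table \ref{tab} shows the entries of that list which we improve.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
$s$ & $6$ & $9$ & $11$ & $12$\\ \hline
Bounds listed in \cite{bcmm} & $[0,\frac16]$ & $[\frac14,\frac3{10}]$ & $[\frac13,\frac7{20}]$ & $[\frac13,\frac4{11}]$\\ \hline
Theorem \ref{all} & $[\frac18,\frac16]$ & $[\frac27,\frac3{10}]$ & $\frac13$ & $[\frac7{20},\frac5{14}]$\\ \hline
\end{tabular}
\caption{The density of $K_s$ for $\sqrt n\le m=o(\sqrt{n\log n})$}\label{tab}
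\end{table}

\noindent{\bf Notation.} We write $[n]=\{1,\dots,n\}$, and $\deg(v,Z)$ for the number of neighbors of $v$ in $Z$. The \emph{join} of some graphs is their disjoint union together with all edges between different graphs. The unit sphere in $\mathbb R^h$ is $S^{h-1}$, and $\sigma$ is its uniform probability measure. Logarithms are natural. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. By $a\ll b$ we mean that $a$ is sufficiently small in terms of $b$.

\medskip\noindent{\bf Organization.} Section \ref{pre} collects the tools. Theorem \ref{main} is proved in Section \ref{sec-main} and Theorem \ref{all} in Section \ref{sec-all}. Section \ref{crp} describes what remains open.

\section{Preliminaries}\label{pre}

The construction uses three standard facts about the sphere.

\begin{lemma}\label{sphere}
Let $h\ge3$ and $0<\tau\le1$.
\begin{enumerate}
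\item[(i)] For each $x\in S^{h-1}$, the set $\{y\in S^{h-1}:\langle x,y\rangle>\tau/\sqrt h\}$ has measure at least $(1-\tau)/2$.
\item[(ii)] The sphere has a partition into at most $(1+4/\tau)^h$ measurable sets of diameter at most $\tau$.
\item[(iii)] If $U\subseteq S^{h-1}$ is measurable and $|x+y|\ge\tau$ for all $x,y\in U$, then $\sigma(U)\le e^{-h\tau^2/8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), if $y$ is uniform then $\langle x,y\rangle$ is symmetric about $0$, and its density is at most $\sqrt{h/(2\pi)}<\sqrt h/2$. For (ii), take the Voronoi cells of a maximal $\tau/2$-separated set. The open balls of radius $\tau/4$ around its points are disjoint and lie in a ball of radius $1+\tau/4$, which bounds their number.

In (iii), we have $|x-y|^2\le4-\tau^2$ for $x,y\in U$. By convexity of the norm, the cone $\{rx:x\in U,\ 0\le r\le1\}$ has diameter at most $\max\{1,\sqrt{4-\tau^2}\}=\sqrt{4-\tau^2}$. By the isodiametric inequality, its volume is at most that of a ball of this diameter. Hence $\sigma(U)\le(1-\tau^2/4)^{h/2}\le e^{-h\tau^2/8}$.
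\end{proof}

The remaining lemmas are needed only for Theorem \ref{all}.

\begin{lemma}[Ajtai, Koml\'os and Szemer\'edi \cite{aks}; Spencer \cite{spencer}]\label{ramsey}
Every triangle-free graph on $n$ vertices has independence number $\Omega(\sqrt{n\log n})$. There are $K_4$-free graphs on $n$ vertices with independence number $O(n^{2/5}\log n)$.
\end{lemma}

A pair $(A,B)$ of disjoint vertex sets with edge density $d$ is \emph{$\eps$-regular} if the density of $(A',B')$ differs from $d$ by at most $\eps$ whenever $A'\subseteq A$, $B'\subseteq B$, $|A'|\ge\eps|A|$ and $|B'|\ge\eps|B|$. In that case, for each such $B'$, all but at most $\eps|A|$ vertices $v\in A$ satisfy $\deg(v,B')\ge(d-\eps)|B'|$.

\begin{lemma}[Szemer\'edi \cite{sz78}]\label{reg}
For each $\eps>0$ there is $M_0$ such that the vertex set of any sufficiently large graph has a partition $V_1\sqcup\dots\sqcup V_M$, with $1/\eps\le M\le M_0$, in which the sizes of the parts differ by at most one and at most $\eps M^2$ pairs $(V_i,V_j)$ fail to be $\eps$-regular.
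\end{lemma}

We use dependent random choice in the following form; compare \cite{sud} and \cite[Lemma 3.1]{kkl}.

\begin{lemma}\label{drc}
Let $r,b\ge1$ be integers. Let $C,Z_1,\dots,Z_r$ be disjoint nonempty vertex sets in a graph, with $|C|\le n$ and
\[
\frac1{|C|}\sum_{v\in C}\prod_{j=1}^r\frac{\deg(v,Z_j)}{|Z_j|}\ge\beta.
\]
Then there is $S\subseteq C$ with $|S|\ge\beta^b|C|-1$ such that any set of at most three vertices of $S$ has at least $n^{-3/b}|Z_j|$ common neighbors in $Z_j$ for every $j\in[r]$.
\end{lemma}

\begin{proof}
Sample $b$ vertices from each $Z_j$, uniformly and independently, and let $S_0$ be the common neighborhood in $C$ of all the sampled vertices. By convexity, $\mathbb E|S_0|\ge\beta^b|C|$. At most $n^3$ subsets of $C$ of size at most three have too few common neighbors in some $Z_j$, and each of them lies in $S_0$ with probability at most $n^{-3}$. Delete one vertex from each such subset of $S_0$. The expected number of remaining vertices is at least $\beta^b|C|-1$.
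\end{proof}

The last lemma is a weighted Tur\'an inequality. Its proof begins with the symmetrization of Motzkin and Straus \cite{ms}.

\begin{lemma}\label{turan}
Let $(w_{ij})$ be a symmetric $M\times M$ matrix with zero diagonal and entries in $\{0,\frac23,1\}$. Then there are nonempty sets $Y\subseteq X\subseteq[M]$ such that $w_{ij}>0$ for all distinct $i,j\in X$, $w_{ij}=1$ for all distinct $i,j\in Y$, and
\[
\frac1{M^2}\sum_{i,j\in[M]}w_{ij}\le1-\frac2{|X|+|Y|}.
\]
\end{lemma}

\begin{proof}
For a graph $J$ and a nonnegative vector $y$ indexed by $V(J)$, put
\[
Q_J(y)=\sum_iy_i^2+\frac23\sum_{ij\in E(J)}y_iy_j,\qquad \Phi_J(y)=2\sum_iy_i-Q_J(y).
\]
We first show by induction on $|V(J)|$ that
\begin{equation}\label{eq-phi}
\Phi_J(y)\le\frac{|V(J)|+\alpha(J)}2.
\end{equation}
This is trivial if $J$ has no vertices. Otherwise, let $y$ maximize $\Phi_J$. Each coordinate is either zero or satisfies $y_i=1-\frac13\sum_{j:\,ij\in E(J)}y_j$. In both cases, replacing $y_i$ by $0$ decreases $\Phi_J$ by exactly $y_i^2$. So if $y_i^2\le\frac12$ for some $i$, then \eqref{eq-phi} follows by induction applied to $J-i$.

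We may therefore assume that every coordinate exceeds $0.7$. A vertex $i$ with two neighbors would have $y_i<1-1.4/3<0.7$, so each component of $J$ is a vertex or an edge. A vertex has $y_i=1$ and contributes $1$ to both sides of \eqref{eq-phi}. An edge has $y_i=y_j=\frac34$ and contributes $\frac32$ to both sides. This proves \eqref{eq-phi}.

Among the probability vectors maximizing $\sum_{i,j}w_{ij}x_ix_j$, choose $x$ with smallest support $X$. If $w_{ij}=0$ for distinct $i,j\in X$, then the sum changes linearly when weight is shifted between $i$ and $j$, and the support could be reduced. So all pairs in $X$ have positive weight. Let $J$ be the graph of pairs of weight $\frac23$ in $X$, and let $Y$ be a largest independent set of $J$. Then $\sum_{i,j}w_{ij}x_ix_j=1-Q_J(x)$. Applying \eqref{eq-phi} to $y=x/Q_J(x)$ gives $1/Q_J(x)\le(|X|+|Y|)/2$. The lemma follows on comparing $x$ with the uniform vector.
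\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

\noindent\emph{Proof sketch.} As in \cite{be}, the graph has two halves, the vertices carry points of a sphere, and vertices in different halves are joined when their inner product exceeds a small positive threshold. Then two nearly antipodal pairs, one in each half, are never completely joined. So it suffices to place in each half a $K_4$-free graph in which every triangle contains a nearly antipodal pair.

This graph has two layers. The first is triangle-free, so its independence number is necessarily too large. We tune it to be a nearly optimal Ramsey graph, not on the whole sphere, but on each of a family of regions of small measure $\eta$. On those regions its independent sets have size about $\sqrt{\eta n}$. The second layer is a sparse random set of nearly antipodal pairs. By concentration of measure, it forces all but a negligible part of any independent set into one of these regions. Since $K_4$-free graphs can have independence number polynomially smaller than $\sqrt n$, there is enough room to add this layer without creating a $K_4$.

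\medskip
Fix $0<\eps<1$, let $n$ be sufficiently large, and set
\[
h=\Big\lfloor\frac{\log n}{12\log\log n}\Big\rfloor,\qquad \mu=2\eps^{1/2}h^{-1/4},\qquad \eta=e^{-h\mu^2/32}=e^{-\eps\sqrt h/8}.
\]

\begin{lemma}\label{half}
There are points $z_1,\dots,z_n\in S^{h-1}$ and a graph $\Gamma$ on $[n]$ with the following properties.
\begin{description}
\item[$(P_1)$] For each $u\in[n]$, at least $(\frac12-\eps)n$ vertices $v$ satisfy $\langle z_u,z_v\rangle>\eps/\sqrt h$.
\item[$(P_2)$] $\Gamma$ is $K_4$-free.
\item[$(P_3)$] Every triangle of $\Gamma$ has two vertices $u,v$ with $|z_u+z_v|\le\mu$.
\item[$(P_4)$] $\alpha(\Gamma)\le\sqrt n\,e^{-\eps L(n)/60}$.
\end{description}
\end{lemma}

The proof occupies Subsections \ref{layer1}--\ref{combine}. By Bertrand's postulate, we can choose a prime $q$ with $10\sqrt{\eta n}\le q\le20\sqrt{\eta n}$. Put
\[
N=q^2+q+1,\qquad k=\lceil q\log^3n\rceil,\qquad a=\lceil n^{0.46}\rceil.
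\]
Since $\eta\to0$ and $\eta=n^{-o(1)}$, we have $q=n^{1/2-o(1)}$ and $N\le n$. By Lemma \ref{sphere}(ii), we may fix a partition of $S^{h-1}$ into $M$ \emph{cells} of diameter at most $\mu/4$, where
\begin{equation}\label{eq-M}
M\le(1+16/\mu)^h\le h^{h/3}\le n^{1/36}.
\end{equation}
A \emph{small region} is a union of cells whose measure is at most $\eta$. There are at most $2^M$ small regions.

\subsection{The triangle-free layer}\label{layer1}

We use an ordered graph on the flags of a projective plane, of the kind introduced in \cite{cpr} and studied in \cite{kpr}. Its randomly ordered version is the triangle-free case of Brada\v{c}'s construction \cite{bradac}. The count in Claim \ref{count} follows the method of Alon and R\"odl \cite{ar}, as used in \cite{mv,bradac}.

The projective plane over $\mathbb F_q$ has $N$ points and $N$ lines. A \emph{flag} is a pair $(P,\ell)$ consisting of a line $\ell$ and a point $P\in\ell$, so there are $N(q+1)$ flags. Give each $v\in[n]$ a uniformly random flag $(P_v,\ell_v)$ and a uniformly random point $z_v\in S^{h-1}$, all choices being independent. Call distinct vertices $u,v$ \emph{related} if $P_u=P_v$ or $\ell_u=\ell_v$. Define a graph $H$ on $[n]$ as follows: for $u<v$,
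\[
uv\in E(H)\quad\Longleftrightarrow\quad\text{$u$ and $v$ are unrelated and }P_v\in\ell_u.
\]
The graph $H$ is triangle-free. Indeed, if $u<v<w$ formed a triangle, then the distinct lines $\ell_u$ and $\ell_v$ would both contain the distinct points $P_v$ and $P_w$.

\begin{claim}\label{count}
Any fixed set of $k$ vertices is independent in $H$ with probability at most $(16k/q^2)^k$.
\end{claim}

\begin{proof}
We may assume that the set is $[k]$. Expose its flags in increasing order. Let $W_j$ be the set of points lying on none of $\ell_1,\dots,\ell_{j-1}$, and put $\nu_j=|W_j|(q+1)/N$. Call a line $\ell$ \emph{rich at step $j$} if $|\ell\cap W_j|>\nu_j/2$. Let $\mathcal B_j$ be the set of flags $(P,\ell)$ such that $P\in W_j$ and $\ell$ is not rich at step $j$.

We first check that $|\mathcal B_j|\le2N$. We may assume that $W_j\ne\emptyset$. For a uniformly random line $\ell$, the variable $\xi=|\ell\cap W_j|$ has mean $\nu_j$, and
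\[
\mathbb E\,\xi(\xi-1)=\frac{|W_j|(|W_j|-1)}N\le\nu_j^2
\]
because $N\le(q+1)^2$. Thus its variance is at most $\nu_j$. By Chebyshev's inequality, at most $4N/\nu_j$ lines are not rich. Each of them gives at most $\nu_j/2$ flags of $\mathcal B_j$, so $|\mathcal B_j|\le2N$.

Call step $j$ \emph{restricted} if $(P_j,\ell_j)\in\mathcal B_j$ or if $j$ is related to an earlier vertex. Given any outcome of the earlier steps, this has probability at most
\[
\frac{2N+2k(q+1)}{N(q+1)}\le\frac{4k}{q^2}<1.
\]

Suppose that $[k]$ is independent. If $P_j\notin W_j$, then $P_j\in\ell_i$ for some $i<j$, and so $i$ and $j$ must be related. Hence at every unrestricted step $j$ we have $P_j\in W_j$ and the line $\ell_j$ is rich. Such a step satisfies $W_j\ne\emptyset$ and $|W_{j+1}|\le(1-\frac1{2q+2})|W_j|$. The number of unrestricted steps is therefore at most $1+(2q+2)\log N\le3q\log n$. Summing over the possible sets of restricted steps, we see that $[k]$ is independent with probability at most
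\[
2^k\Big(\frac{4k}{q^2}\Big)^{k-3q\log n}\le\Big(\frac{8k}{q^2}\Big)^kn^{3q\log n}\le\Big(\frac{16k}{q^2}\Big)^k.\qedhere
\]
\end{proof}

\begin{claim}\label{typical}
With high probability, $(P_1)$ and the following statements hold.
\begin{enumerate}
\item[(i)] For every small region $U$, the graph induced by $H$ on $\{v:z_v\in U\}$ has independence number less than $k$.
\item[(ii)] Every vertex has at most $n^{0.51}$ neighbors in $H$ and is related to at most $n^{0.01}$ vertices.
\item[(iii)] Any two distinct unrelated vertices have at most $n^{0.01}$ common neighbors in $H$.
\end{enumerate}
\end{claim}

\begin{proof}
Property $(P_1)$ follows from Lemma \ref{sphere}(i), Chernoff's inequality and a union bound over $u$.

The points $z_v$ are independent of the flags. So by Claim \ref{count}, the choice of $q$ and \eqref{eq-M}, statement (i) fails with probability at most
\[
2^M\binom nk\eta^k\Big(\frac{16k}{q^2}\Big)^k\le2^M\Big(\frac{16e\eta n}{q^2}\Big)^k\le2^{M-k}=o(1).
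\]

Given the flag of $u$, another vertex is adjacent to $u$ with probability at most $2(q+1)/N$, and is related to $u$ with probability at most $2/N$. Next, fix the flags of two unrelated vertices $u,v$. A common neighbor $w$ satisfies one of the following four conditions:
\begin{itemize}
\item $P_w\in\ell_u\cap\ell_v$;
\item $P_u,P_v\in\ell_w$;
\item $P_w\in\ell_u\setminus\{P_v\}$ and $P_v\in\ell_w$;
\item $P_w\in\ell_v\setminus\{P_u\}$ and $P_u\in\ell_w$.
\end{itemize}
Each condition allows at most $q+1$ flags, so $w$ is a common neighbor with probability at most $4/N$. In all three counts, the events for different vertices are conditionally independent. Since $n(q+1)/N=n^{1/2+o(1)}$ and $n/N=n^{o(1)}$, Chernoff's inequality and a union bound give (ii) and (iii).
\end{proof}

From now on, we fix points and flags for which all conclusions of Claim \ref{typical} hold.

\subsection{A $K_4$-free extension}\label{layer2}

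The next step uses the deletion method of Krivelevich \cite{kri}, with the edges of $H$ protected from deletion.

\begin{claim}\label{extend}
There is a $K_4$-free graph $H^+\supseteq H$ on $[n]$ which has an edge between any two disjoint sets of $a$ vertices.
\end{claim}

\begin{proof}
Call a pair of distinct vertices \emph{available} if they are unrelated and nonadjacent in $H$. Form a graph $F$ by choosing each available pair independently with probability $p=n^{-0.45}$. Let $\pi_{xy}\in\{0,p,1\}$ be the probability that $xy$ is an edge of $H\cup F$, and put $\pi_{xx}=0$. If $\pi_{xy}>0$, then $x$ and $y$ are distinct and unrelated, so Claim \ref{typical} gives
\begin{equation}\label{eq-D}
\sum_w\pi_{xw}\pi_{yw}\le n^{0.01}+2pn^{0.51}+p^2n\le D:=2n^{0.1}.
\end{equation}

For an available pair $uv$, the expected number of copies of $K_4$ in $H\cup F$ containing $u$ and $v$ is at most
\[
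p\sum_{w,x}\pi_{uw}\pi_{vw}\pi_{ux}\pi_{vx}\pi_{wx}.
\]
As $H$ is triangle-free, in each term one of $\pi_{wx},\pi_{ux},\pi_{uw}$ is at most $p$. By \eqref{eq-D}, the terms with $\pi_{wx}\le p$ add up to at most $pD^2$. The terms with $\pi_{ux}\le p$ add up to at most
\[
p\sum_w\pi_{uw}\pi_{vw}\sum_x\pi_{vx}\pi_{wx}\le pD^2,
\]
since \eqref{eq-D} applies to the inner sum whenever $\pi_{vw}>0$. The third case is symmetric. Hence the expected number of copies is at most
\begin{equation}\label{eq-K4}
3p^2D^2=12pn^{-1/4}.
\end{equation}

Take a maximal family of copies of $K_4$ in $H\cup F$, no two of which share an edge of $F$. Obtain $H^+$ from $H\cup F$ by deleting every edge of $F$ that lies in a member of the family. Every $K_4$ in $H\cup F$ contains an edge of $F$, so $H^+$ is $K_4$-free by maximality.

Fix disjoint $a$-sets $S,T$ with no edge of $H$ between them. By Claim \ref{typical}(ii), $(1-o(1))a^2$ of the pairs between them are available. By Chernoff's inequality, $F$ has at least $pa^2/2$ edges between $S$ and $T$, except with probability at most $e^{-pa^2/10}$.

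Suppose that $F$ has this many edges between $S$ and $T$ and that all of them are deleted. A copy of $K_4$ has at most four edges between $S$ and $T$. So there are $j=\lceil pa^2/8\rceil$ copies of $K_4$, each containing an available pair between $S$ and $T$, whose sets of available pairs are pairwise disjoint. Such copies appear independently. Therefore, by \eqref{eq-K4}, the probability that such a collection exists is at most
\[
\frac{(12pa^2n^{-1/4})^j}{j!}\le\big(96en^{-1/4}\big)^j\le e^{-pa^2/10}.
\]
There are at most $n^{2a}$ choices of $(S,T)$, and $2n^{2a}e^{-pa^2/10}=o(1)$ because $pa\ge n^{0.01}$. Hence some outcome of $F$ gives the required graph.
\end{proof}

\subsection{Proof of Lemma \ref{half}}\label{combine}

Let $\Gamma$ consist of all edges of $H$, together with those edges $uv$ of $H^+$ for which $|z_u+z_v|\le\mu$. We already have $(P_1)$. Property $(P_2)$ holds because $\Gamma\subseteq H^+$, and $(P_3)$ holds because every triangle of $\Gamma$ has an edge outside $H$.

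To prove $(P_4)$, let $I$ be an independent set of $\Gamma$. Call a cell \emph{heavy} if it contains $z_v$ for at least $a$ vertices $v\in I$, and let $U$ be the union of the heavy cells. We claim that
\begin{equation}\label{eq-U}
|x+y|\ge\mu/2\qquad\text{for all }x,y\in U.
\end{equation}
Suppose that $|x+y|<\mu/2$, where $x$ and $y$ lie in heavy cells $A$ and $B$. These cells are distinct, since $|x-y|\ge2-\mu/2>\mu/4$. By Claim \ref{extend}, $H^+$ has an edge $uv$ with $u,v\in I$, $z_u\in A$ and $z_v\in B$. But $|z_u+z_v|\le|x+y|+2\cdot\mu/4\le\mu$, so $uv$ is an edge of $\Gamma$. This contradiction proves \eqref{eq-U}.

By \eqref{eq-U} and Lemma \ref{sphere}(iii), $\sigma(U)\le e^{-h\mu^2/32}=\eta$, so $U$ is a small region. Since $I$ is independent in $H$, Claim \ref{typical}(i) shows that fewer than $k$ vertices $v\in I$ have $z_v\in U$. The other cells account for at most $Ma\le n^{0.49}$ vertices of $I$. Therefore
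\[
|I|\le k+n^{0.49}\le21\sqrt n\,e^{-\eps\sqrt h/16}\log^3n+n^{0.49}\le\sqrt n\,e^{-\eps L(n)/60}.
\]
The last inequality uses $\sqrt h=(1+o(1))L(n)/\sqrt{12}$, $16\sqrt{12}<56$ and $\log\log n=o(L(n))$. \qed

\subsection{Proof of Theorem \ref{main}}

Apply Lemma \ref{half} with $n'=\lceil n/2\rceil$ in place of $n$, and let $h$ and $\mu$ be the corresponding parameters. Take two disjoint copies of $\Gamma$. Join a vertex $u$ of the first copy to a vertex $v$ of the second whenever $\langle z_u,z_v\rangle>\eps/\sqrt h$. If $n$ is odd, delete one vertex. Call the resulting graph $G$. By $(P_1)$ and $(P_4)$,
\[
e(G)\ge\Big(\frac12-\eps\Big)n'^2-n\ge\Big(\frac18-\eps\Big)n^2
\]
and
\[
\alpha(G)\le2\sqrt{n'}\,e^{-\eps L(n')/60}\le\sqrt n\,e^{-\eps L(n)/100}.
\]

Suppose that $G$ contains a $K_6$. By $(P_2)$, it has exactly three vertices in each copy of $\Gamma$. By $(P_3)$, it contains vertices $u,u'$ of the first copy and $v,v'$ of the second with $|z_u+z_{u'}|\le\mu$ and $|z_v+z_{v'}|\le\mu$. All four pairs between $\{u,u'\}$ and $\{v,v'\}$ are edges, so
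\[
\frac{4\eps}{\sqrt h}<\langle z_u+z_{u'},\,z_v+z_{v'}\rangle\le\mu^2=\frac{4\eps}{\sqrt h}.
\]
This is a contradiction, so $G$ is $K_6$-free. \qed

\section{Proof of Theorem \ref{all}}\label{sec-all}

\subsection{Lower bounds}

Under joins, clique numbers add, and the independence number is the largest of those of the parts. For (i) and (iii), take the join of $\lfloor(s-1)/3\rfloor$ of the $K_4$-free graphs from Lemma \ref{ramsey}, with orders as equal as possible. This graph is $K_s$-free, has the required number of edges, and has independence number $O(n^{2/5}\log n)\le m$.

For (ii), fix $\eps>0$. Take the join of a graph from Theorem \ref{main} on $\frac{4n}{3t-2}+O(1)$ vertices and $t-2$ of the $K_4$-free graphs from Lemma \ref{ramsey}, each on $\frac{3n}{3t-2}+O(1)$ vertices. Its clique number is at most $5+3(t-2)=3t-1$, and its independence number is at most $m$ for large $n$. Its number of edges, divided by $n^2$, is at least
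\[
\frac12\Big(1-\frac{\frac34\cdot16+9(t-2)}{(3t-2)^2}\Big)-\eps-o(1)=\frac12\Big(1-\frac3{3t-2}\Big)-\eps-o(1).
\]
Since $\eps$ is arbitrary, the lower bound in (ii) follows.

\subsection{Upper bounds}

Choose constants $0<\eps\ll\gamma\ll1/s$, let $n$ be sufficiently large, and let $G$ be an $n$-vertex $K_s$-free graph with $\alpha(G)\le m$. Take a partition $V_1\sqcup\dots\sqcup V_M$ from Lemma \ref{reg}. Set $w_{ij}=1$ if $(V_i,V_j)$ is $\eps$-regular with density at least $\frac23+\gamma$, and $w_{ij}=\frac23$ if it is $\eps$-regular with density in $[\gamma,\frac23+\gamma)$. Set $w_{ij}=0$ in all other cases. Every regular pair has density at most $w_{ij}+\gamma$, so the sets $Y\subseteq X$ given by Lemma \ref{turan} satisfy
\begin{equation}\label{eq-edges}
e(G)\le\frac12\Big(1-\frac2{|X|+|Y|}\Big)n^2+\gamma n^2.
\end{equation}

The first part of the next claim extends the embedding arguments of \cite{kkl,bcmm} to all cliques.

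\begin{claim}\label{embed}
Let $\emptyset\ne Y\subseteq X\subseteq[M]$ with $|X|\le s$. Suppose that all pairs in $X$ have positive weight and all pairs in $Y$ have weight $1$.
\begin{enumerate}
\item[(a)] $G$ contains a clique of order $2|X|+|Y|$.
\item[(b)] If $X\ne Y$ and $m\le\sqrt n\,e^{-\omega(n)\sqrt{\log n}}$, then $G$ contains a clique of order $2|X|+|Y|+1$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) We process the indices of $X$ one at a time, choosing an edge in $V_i$ for $i\in X\setminus Y$ and a triangle in $V_i$ for $i\in Y$. For an unprocessed index $j$, let $C_j$ be the common neighborhood in $V_j$ of the vertices chosen so far. Each step keeps a proportion of $C_j$ that is bounded below in terms of $\gamma$ and $s$ only. As $\eps\ll\gamma$, we therefore have $|C_j|\ge2s\eps|V_j|$ throughout.

First we process the indices $i\in X\setminus Y$. By regularity, at least half of the vertices of $C_i$ have at least $\frac\gamma2|C_j|$ neighbors in $C_j$ for every other unprocessed $j$. Apply Lemma \ref{drc} to $C_i$ and these sets $C_j$, with
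\[
\beta=\frac12\Big(\frac\gamma2\Big)^s,\qquad b=\Big\lfloor\frac{\log n}{4\log(1/\beta)}\Big\rfloor.
\]
The resulting set has at least $n^{-1/4}|C_i|-1>m$ vertices, so it contains an edge. The ends of this edge have at least $n^{-3/b}|C_j|\ge\beta^{13}|C_j|$ common neighbors in each $C_j$. We add them to the clique.

Next we process the indices $i\in Y$. At least half of the vertices of $C_i$ have at least $(\frac23+\frac\gamma2)|C_j|$ neighbors in $C_j$ for every other unprocessed $j$. These vertices form a set of size $\Omega(n)$, which contains a triangle by Lemma \ref{ramsey}, as $m=o(\sqrt{n\log n})$. The triangle has at least $\gamma|C_j|$ common neighbors in each $C_j$, and we add it to the clique. This proves (a).

\smallskip
(b) Reserve one index of $X\setminus Y$, and process the other indices of $X\setminus Y$ as in (a). Relabel so that the reserved index is $0$ and $Y=[r]$. From now on, $C_0,\dots,C_r$ denote the common neighborhoods at this moment. It suffices to find a clique consisting of one triangle from each of them.

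Call a set \emph{large} if it has at least $ne^{-O(\sqrt{\log n})}$ vertices, where the implicit constant may depend on $\eps,\gamma,s$. By Lemma \ref{ramsey} and the assumption on $m$, every large set contains a triangle. For $i=0,\dots,r$, we construct triangles $T_1\subseteq C_1,\dots,T_i\subseteq C_i$ and a large set $Z_i\subseteq C_0$ such that every $z\in Z_i$ has the following two properties.
\begin{itemize}
\item The set $\{z\}\cup T_1\cup\dots\cup T_i$ is a clique.
\item For $i<j\le r$, the common neighborhood $C_j^i(z)$ of this clique in $C_j$ has size at least $\frac12\gamma^{i+1}|C_j|$.
\end{itemize}
For $i=0$, regularity shows that at least half of the vertices $z\in C_0$ have these properties.

Suppose that the construction is complete for some $i<r$. Define an auxiliary bipartite graph between $C_{i+1}$ and $Z_i$ by joining $v$ to $z$ if $v\in C_{i+1}^i(z)$ and
\begin{equation}\label{eq-aux}
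\deg_G\big(v,C_j^i(z)\big)\ge\Big(\frac23+\frac\gamma2\Big)|C_j^i(z)|\qquad\text{for all }i+1<j\le r.
\end{equation}
Since $\eps\ll\gamma$, each $C_j^i(z)$ has at least $2s\eps|V_j|$ vertices. So for each $z\in Z_i$, regularity shows that at least half of the vertices of $C_{i+1}^i(z)$ satisfy \eqref{eq-aux}. The auxiliary graph thus has density at least $\gamma^{s+1}/4$.

Apply Lemma \ref{drc} to this graph with $b=\lceil\sqrt{\log n}\rceil$. We obtain a large subset of $C_{i+1}$ in which any three vertices have at least $e^{-3\sqrt{\log n}}|Z_i|$ common auxiliary neighbors. Let $T_{i+1}$ be a triangle of $G$ in this subset, and let $Z_{i+1}\subseteq Z_i$ be its common auxiliary neighborhood. Then $Z_{i+1}$ is large. For $z\in Z_{i+1}$, the first property holds because $T_{i+1}\subseteq C_{i+1}^i(z)$. The second holds because \eqref{eq-aux} gives $|C_j^{i+1}(z)|\ge\gamma|C_j^i(z)|$.

Finally, $Z_r$ contains a triangle, which completes the required clique.
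\end{proof}

We return to the sets $X,Y$ in \eqref{eq-edges}. We have $|X|\le s$, since otherwise Claim \ref{embed}(a), applied to $s$ elements of $X$ and a singleton among them, would give a $K_s$. Hence Claim \ref{embed}(a) gives $2|X|+|Y|\le s-1$. As $|Y|\le|X|$, it follows that
\[
|X|+|Y|\le\Big\lfloor\frac{2(s-1)}3\Big\rfloor=
\begin{cases}2t&\text{if $s=3t+1$ or $s=3t+2$,}\\ 2t-1&\text{if $s=3t$.}\end{cases}
\]
Since $\gamma$ can be arbitrarily small, \eqref{eq-edges} now gives the upper bounds in (i) and (ii).

In case (iii), suppose that $|X|+|Y|=2t-1$. Then $X\ne Y$ and $|X|\ge t$, so Claim \ref{embed}(b) gives a clique of order $|X|+2t\ge3t$, a contradiction. Thus $|X|+|Y|\le2t-2$, and \eqref{eq-edges} gives the upper bound in (iii). This completes the proof of Theorem \ref{all}. \qed

\section{Concluding remarks and problems}\label{crp}

We have shown that the density of $K_6$ is positive below $\sqrt{n\log n}$ and located the scale at which it vanishes. We have not determined its value, which lies between $\frac18$ and $\frac16$. In particular, the conjecture of \cite{bcmm} that $\frac16$ is attained remains open. In our graph, each triangle inside one half contains two vertices whose neighborhoods in the other half are almost disjoint. This is impossible if every vertex is adjacent to substantially more than half of the opposite side, so an improvement would need a different mechanism.

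\begin{problem}
Is $RT(n,6,\sqrt n)=(\frac18+o(1))n^2$?
\end{problem}

As for $K_4$, a factor $\sqrt{\log\log n}$ separates the exponents in \eqref{eq-sud} and Theorem \ref{main}. In our construction it comes from the number of cells in \eqref{eq-M}.

Finally, Brada\v{c} \cite{bradac} proved that for fixed $p\ge3$, the least independence number of a $K_p$-free graph on $n$ vertices is $n^{1/(p-1)}$ up to polylogarithmic factors. This suggests the following question. It has a positive answer for $p=2$ by \cite{flz} and for $p=3$ by Theorem \ref{main}.

\begin{problem}
For fixed $p\ge4$, are there $K_{2p}$-free graphs with $n$ vertices, $\Omega(n^2)$ edges and independence number at most $n^{1/(p-1)}\exp(-(\log n)^{1/2-o(1)})$?
\end{problem}

The obstacle for our method is Claim \ref{extend}. For $p\ge4$, a random graph dense enough to serve as the second layer has too many copies of $K_{p+1}$ for the deletion argument.

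\end{document}
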